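\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb,dsfont}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\un}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}

\title{A short proof of the Morita--Galois criterion for compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neshveyev and Yamashita proved that commuting actions of two compact quantum
groups on a unital C$^*$-algebra define an invertible bimodule category exactly
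when the algebra is a Morita--Galois object. We derive this theorem from the
adjunction between forming free modules and taking invariant vectors. The proof
needs no Frobenius algebras, relative tensor products or Tannaka--Krein
reconstruction. The method also shows that, for free actions with finite
dimensional fixed point algebras, the Morita--Galois condition amounts to
triviality of two relative commutants.
\end{abstract}

\maketitle

\section*{Introduction}

Relations between the representation categories of two quantum groups can often
be encoded in a single algebra on which both of them act. The model result is
Schauenburg's description of monoidal equivalences by bi-Hopf--Galois
objects~\cite{Schau}. Its analytic version, due to Bichon, De Rijdt and
Vaes~\cite{BDRV}, says that compact quantum groups $G_1$ and $G_2$ are monoidally
equivalent if and only if they admit commuting free ergodic actions on a unital
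C$^*$-algebra.

Morita equivalence of tensor categories~\cite{Mug} is a coarser relation,
implemented by invertible bimodule categories~\cite{ENO10}. Neshveyev and
Yamashita~\cite[Theorem~3.7]{NY} found what replaces ergodicity in this setting.
If $G_1$ and $G_2$ have commuting actions on a unital C$^*$-algebra $A$, then the
bimodule category $\DD_A$ of equivariant Hilbert $A$-modules is invertible if and
only if $A$ is a \emph{Morita--Galois object}. Roughly, this means that both
actions are free and $A^{G_1}\otimes A\cong A^{G_2}\otimes A$ compatibly with all
the module and comodule structures.

The proof in~\cite{NY} goes through the theory of C$^*$-Frobenius algebras. In one
direction, $A$ is reconstructed from~$\DD_A$ by Tannaka--Krein duality, and the
fixed point algebras, equipped with their canonical invariant states, are
identified with standard $Q$-systems. In the other direction, the Morita--Galois
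condition is converted into identities between dual bases of the fixed point
algebras. These are combined with an imprimitivity theorem and with monoidality of
the spectral functor in order to identify $\Rep G_1$ with a category of bimodules
over a $Q$-system.

Our aim is to prove the same result (Theorem~\ref{thm:main}) without any of these
tools. We rely instead on the elementary fact that the functors
$$
\Rep G_2\to\DD_A,\quad V\mapsto H_V\otimes A,\qquad\text{and}\qquad
\DD_A\to\Rep G_2,\quad Y\mapsto Y^{G_1},
$$
are adjoint, as soon as the second one takes finite dimensional values. If $\DD_A$
is invertible, then multiplication by the conjugate object $\bar A$ is another
adjoint of the first functor, and comparing the two gives $A^{G_1}=A\bar A$. The
Morita--Galois isomorphism is not required to be unitary, so no scalar products
have to be matched. Conversely, given a Morita--Galois object, we use the
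$2$-category of module functors, in which the product is just composition. The
unit and counit of the adjunction, $\xi\mapsto\xi\otimes1$ and
$y\otimes a\mapsto ya$, solve the conjugate equations for any choice of a faithful
invariant state on $A^{G_1}$, and rigidity follows.

Several ideas are retained from~\cite{NY}. It was observed there that freeness
reflects generation of $\DD_A$ from one side, and that the Morita--Galois
isomorphism comes from $(A\bar A)A\cong A(\bar AA)$. We also follow that paper in
the argument for finite dimensionality of the fixed point algebras, and in the plan
of obtaining fullness of a functor from a trivial relative commutant and dominance
from the Morita--Galois isomorphism. Internal Hom objects and categories of module
functors are the basic tools of Ostrik~\cite{Ost}. General results on rigidity of
unitary module functors can be found in \cite[Section~3.1]{NY} and in the work of
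Verdon~\cite{Ver}, where they are obtained by comparison with bimodules over
$Q$-systems. We do not use these results. Only the basic theory of compact quantum
groups and of conjugate objects is assumed.

\smallskip

Section~\ref{sec:prelim} fixes the notation and expresses freeness in terms of
$\DD_A$. The theorem is proved in Section~\ref{sec:main}.
Section~\ref{sec:comm} is a complement, not needed for that proof, in which the
Morita--Galois isomorphism is replaced by a condition on relative commutants.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conjugate objects}\label{sec:conj}

Our terminology is that of~\cite{NT,NY}. All C$^*$-categories have finite direct
sums and subobjects, and $X\prec Y$ means that there is an isometry $X\to Y$. By
polar decomposition, isomorphic objects are unitarily isomorphic. Products of
objects are written by juxtaposition.

Let $(\CC_{st})_{s,t}$ be a C$^*$-$2$-category, with products
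$\CC_{rs}\times\CC_{st}\to\CC_{rt}$. A \emph{conjugate} of $X\in\CC_{st}$ is an
object $\bar X\in\CC_{ts}$ with morphisms $R\colon\un\to\bar XX$ and
$\bar R\colon\un\to X\bar X$ such that
\begin{equation}\label{eq:conj}
(\iota_X\otimes R^*)(\bar R\otimes\iota_X)=\iota_X,\qquad
(R^*\otimes\iota_{\bar X})(\iota_{\bar X}\otimes\bar R)=\iota_{\bar X}.
\end{equation}
In this case $f\mapsto(\iota_Z\otimes R^*)(f\otimes\iota_X)$ is a bijection
$\Mor(Y,Z\bar X)\to\Mor(YX,Z)$ (Frobenius reciprocity). Products and subobjects of
objects with conjugates again have conjugates, see \cite[Section~2]{LR}; the number
of $0$-cells plays no role in this. The $2$-category is \emph{rigid} if all objects
have conjugates.

\subsection{Equivariant modules}\label{sec:modules}

Throughout the paper $G_1$ and $G_2$ are reduced compact quantum groups, with Haar
states denoted by $h$, and $A\ne0$ is a unital C$^*$-algebra with commuting actions
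$$
\alpha_1\colon A\to C(G_1)\otimes A,\qquad \alpha_2\colon A\to A\otimes C(G_2).
$$
Put $\CC_i=\Rep G_i$. For $U\in\CC_1$ we regard $H_U$ as a left
$\C[G_1]$-comodule by $\xi\mapsto U_{21}^*(1\otimes\xi)$, and for $V\in\CC_2$ we
regard $H_V$ as a right $\C[G_2]$-comodule by $\xi\mapsto V(\xi\otimes1)$. In both
cases the other quantum group acts trivially. Every finite dimensional comodule is
of this form for some scalar product, and every comodule is a direct sum of
irreducible ones.

Let $\DD=\DD_A$ be the C$^*$-category of finitely generated
$G_1$-$G_2$-equivariant right Hilbert $A$-modules. Its morphisms are the
equivariant $A$-linear maps, which are automatically adjointable. It is a
$\CC_2$-$\CC_1$-module category, with
$$
VY=H_V\otimes Y,\qquad YU=H_U\otimes Y
$$
carrying the tensor product coactions, and with $(VY)U$ and $V(YU)$ identified by
the flip of $H_U$ and $H_V$. Note that for $f\colon Y\to Y'$ the morphism
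$f\otimes\iota_U\colon YU\to Y'U$ is the map $\xi\otimes y\mapsto\xi\otimes f(y)$.

Passing to the opposite coproducts interchanges left and right actions. This
exchanges the roles of $G_1$ and~$G_2$ and reverses the order of all products of
objects. Arguments \emph{by symmetry} refer to this operation.

A vector of $Y\in\DD$ is \emph{regular} if it lies in a finite dimensional
$\C[G_1]$-$\C[G_2]$-subcomodule. Such vectors are dense in $Y$, see,
e.g.,~\cite{DC}. Averaging with respect to $h$ shows that the regular vectors of
$Y^{G_i}$ are dense in~$Y^{G_i}$. The regular elements of $A$ form a
$*$-subalgebra $\A$, and the regular vectors of $VA$ and $AU$ form the spaces
$H_V\otimes\A$ and $H_U\otimes\A$. We put
$$
B_1=\A^{G_1},\qquad B_2=\A^{G_2}.
$$
Thus $B_1$ is a $\C[G_2]$-comodule algebra and $B_2$ is a $\C[G_1]$-comodule
algebra. By density, if one of $B_i$ and $A^{G_i}$ is finite dimensional, then
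$B_i=A^{G_i}$.

The next lemma is well known, cf.~\cite[Section~3]{DCY}.

\begin{lemma}\label{lem:gen}
Let $Y\in\DD$. Then $Y\prec VAU$ for some $U\in\CC_1$ and $V\in\CC_2$. One can take
$U=\un$ if and only if the linear span $Y^{G_1}A$ is dense in $Y$.
\end{lemma}

\begin{proof}
The surjections form an open subset of the space of bounded operators $A^n\to Y$.
Hence a finite generating set of $Y$ can be perturbed into any dense subspace. In
particular, $Y$ is generated by a finite dimensional subcomodule $M$. Being a sum
of tensor products of irreducible comodules, $M$ is a quotient of some
$H_U\otimes H_V$. We get a surjective morphism $f\colon VAU\to Y$, and then
$f^*(ff^*)^{-1/2}$ is an isometry $Y\to VAU$.

If $Y^{G_1}A$ is dense, then so is the submodule generated by the regular vectors
of $Y^{G_1}$. We can then choose $M\subset Y^{G_1}$ and $U=\un$. Conversely, a
surjective morphism $VA\to Y$ maps $H_V\otimes1$ onto a generating subspace
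contained in $Y^{G_1}$.
\end{proof}

\subsection{Free actions}

The action $\alpha_1$ is \emph{free} if $\alpha_1(A)(1\otimes A)$ spans a dense
subspace of $C(G_1)\otimes A$, and similarly for $\alpha_2$~\cite{Ell}. All we need
about freeness is the following elementary relative of the imprimitivity theorem
of Schneider~\cite{Schn} and of \cite[Propositions~1.3 and~1.4]{NY}.

\begin{lemma}\label{lem:free}
The action of $G_1$ is free if and only if every $Y\in\DD$ is a subobject of $VA$
for some $V\in\CC_2$. The action of $G_2$ is free if and only if every $Y\in\DD$ is
a subobject of $AU$ for some $U\in\CC_1$.
\end{lemma}

\begin{proof}
By symmetry and Lemma~\ref{lem:gen}, it suffices to show that $\alpha_1$ is free if
and only if $(AU)^{G_1}A$ is dense in $AU$ for every irreducible $U\in\CC_1$. Write
$U=(u_{ij})_{i,j}$ in an orthonormal basis $(\xi_i)_i$, and define bounded right
$A$-linear maps
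\begin{align*}
s_i&\colon AU\to C(G_1)\otimes A,& s_i(\xi_j\otimes a)&=u_{ij}\otimes a,\\
p_i&\colon C(G_1)\otimes A\to AU,& p_i(x\otimes a)&=\sum_jh(u_{ij}^*x)\,\xi_j\otimes a.
\end{align*}
A vector $y=\sum_j\xi_j\otimes a_j$ is $G_1$-invariant exactly when
$s_i(y)=\alpha_1(a_i)$ for all $i$, while $p_i(\alpha_1(a))$ is the average of
$\xi_i\otimes a$ over $G_1$. Therefore
$$
s_i\big((AU)^{G_1}A\big)\subset\alpha_1(A)(1\otimes A),\qquad
p_i\big(\alpha_1(A)(1\otimes A)\big)\subset(AU)^{G_1}A.
$$
The map $p_i$ is onto, as $p_is_i$ is given by the invertible Gram matrix
$(h(u_{ij}^*u_{ik}))_{j,k}$. So by the second inclusion freeness implies density of
$(AU)^{G_1}A$. The converse follows from the first inclusion, since the images of
the maps $s_i$, for all $U$ and $i$, span a dense subspace of $C(G_1)\otimes A$.
\end{proof}

\section{Morita--Galois objects and invertibility}\label{sec:main}

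\subsection{The criterion}

The two notions to be compared are the following
\cite[Definitions~3.1 and~3.3]{NY}.

\begin{definition}\label{def:inv}
The $\CC_2$-$\CC_1$-module category $\DD$ is \emph{invertible} if there are a rigid
C$^*$-$2$-category $(\CC_{st})_{s,t=1}^2$, unitary monoidal equivalences
$\CC_i\simeq\CC_{ii}$, and a unitary equivalence $\DD\simeq\CC_{21}$ of
$\CC_2$-$\CC_1$-module categories.
\end{definition}

\begin{definition}\label{def:MG}
The algebra $A$ is a $G_1$-$G_2$-\emph{Morita--Galois object} if both actions are
free and there is a $G_1$-$G_2$-equivariant isomorphism of right $\A$-modules
$T\colon B_1\otimes\A\to B_2\otimes\A$ such that
\begin{equation}\label{eq:MG}
T\big((b\otimes c)\zeta\big)=(c\otimes b)T(\zeta)\qquad
(b\in B_1,\ c\in B_2,\ \zeta\in B_1\otimes\A).
\end{equation}
\end{definition}

The tensor products here are algebraic. In~\cite{NY} the definition is written with
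$A^{G_i}$ in place of $B_i$, and the module structures then presuppose that
$A^{G_i}\subset\A$. The next lemma shows in particular that the two formulations
agree. Its statement is a part of \cite[Proposition~3.4]{NY}.

\begin{lemma}\label{lem:T}
If $A$ is a Morita--Galois object, then the algebras $B_i$ are finite dimensional,
so that $B_i=A^{G_i}$, and $B_1'\cap B_2=B_2'\cap B_1=\C1$.
\end{lemma}

\begin{proof}
By equivariance, $T(1\otimes1)=\sum_kz^k\otimes z_k$ lies in $B_2\otimes B_2$ and
$T^{-1}(1\otimes1)=\sum_lw^l\otimes w_l$ lies in $B_1\otimes B_1$. By
\eqref{eq:MG} and $\A$-linearity,
\begin{equation}\label{eq:T}
T(b\otimes a)=\sum_kz^k\otimes bz_ka,\qquad
T^{-1}(c\otimes a)=\sum_lw^l\otimes cw_la.
\end{equation}
These maps are onto, so the finitely many elements $z^k$ span $B_2$ and the $w^l$
span $B_1$. If $c\in B_2$ commutes with~$B_1$, then
$T^{-1}(c\otimes1)=T^{-1}(1\otimes c)$. Hence $c\otimes1=1\otimes c$, and $c$ is a
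scalar. The other relative commutant is trivial by symmetry.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.7]{NY}}]\label{thm:main}
Let $A$ be a unital C$^*$-algebra with commuting left and right actions of reduced
compact quantum groups $G_1$ and $G_2$. Then $\DD_A$ is an invertible
$(\Rep G_2)$-$(\Rep G_1)$-module category if and only if $A$ is a
$G_1$-$G_2$-Morita--Galois object.
\end{theorem}

The two implications are proved in the next two subsections.

\subsection{From invertibility to the Morita--Galois condition}

Let $(\CC_{st})_{s,t}$ be as in Definition~\ref{def:inv}. By transport of structure
we may assume that $\CC_{ii}=\CC_i$ and $\CC_{21}=\DD$, at the cost of having
associativity isomorphisms for products involving $\CC_{12}$. We suppress all of
them except the one called $T$ below. Choose a conjugate $(\bar A,R,\bar R)$ of the
object $A\in\DD$.

As the units are simple, $R$ and $\bar R$ are nonzero multiples of isometries. Thus
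$Y\prec(Y\bar A)A$ and $Y\prec A(\bar AY)$ for all $Y\in\DD$, and both actions are
free by Lemma~\ref{lem:free}.

Put $P=A\bar A\in\CC_2$ and $Q=\bar AA\in\CC_1$, and consider the morphisms
$$
\mu=\iota_A\otimes R^*\colon PA\to A,\qquad
\nu=\iota_A\otimes R^*\otimes\iota_{\bar A}\colon PP\to P.
$$

\begin{lemma}\label{lem:yoneda}
The map $j\colon H_P\to B_1$, $j(\xi)=\mu(\xi\otimes1)$, is an isomorphism of
comodules. It turns $\mu$ and $\nu$ into the multiplication maps
$B_1\otimes A\to A$ and $B_1\otimes B_1\to B_1$.
\end{lemma}

\begin{proof}
For every $V\in\CC_2$ we have bijections
$$
\Hom_{G_2}(H_V,H_P)\to\DD(VA,A)\to\Hom_{G_2}(H_V,B_1).
$$
The first is the Frobenius reciprocity $f\mapsto\mu(f\otimes\iota_A)$, and the
second is restriction to $H_V\otimes1$. Their composition is $f\mapsto jf$. As
$H_P$ and $B_1$ are direct sums of irreducible comodules, $j$ is an isomorphism.
Identify $H_P$ with~$B_1$. Then $\mu(b\otimes a)=ba$ by $A$-linearity. Evaluating
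the identity $\mu(\nu\otimes\iota_A)=\mu(\iota_P\otimes\mu)$ on
$b\otimes b'\otimes1$ we get $\nu(b\otimes b')=bb'$.
\end{proof}

By symmetry we also identify $H_Q$ with $B_2$. Associativity gives an isomorphism
$$
T\colon B_1\otimes A=(A\bar A)A\to A(\bar AA)=B_2\otimes A
$$
in $\DD$. The morphism $\iota_A\otimes R^*\otimes\iota_{\bar A}\otimes\iota_A$ can
be bracketed either as $\nu\otimes\iota_A$ or as $\mu\otimes\iota_Q$, that is,
$$
T(\nu\otimes\iota_A)=(\mu\otimes\iota_Q)(\iota_P\otimes T)\colon PPA\to AQ.
$$
Apply both sides to $b\otimes\zeta$, with $b\in B_1$ and $\zeta\in B_1\otimes A$. By
Lemma~\ref{lem:yoneda} the result is $T((b\otimes1)\zeta)=(1\otimes b)T(\zeta)$. By
symmetry, $T^{-1}((c\otimes1)\zeta')=(1\otimes c)T^{-1}(\zeta')$ for $c\in B_2$ and
$\zeta'\in B_2\otimes A$. Together these give~\eqref{eq:MG}. Being equivariant, $T$
and $T^{-1}$ preserve regular vectors, so $T$ restricts to an isomorphism
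$B_1\otimes\A\to B_2\otimes\A$. Hence $A$ is a Morita--Galois object.

\subsection{From the Morita--Galois condition to invertibility}\label{sec:converse}

By Lemma~\ref{lem:T}, a Morita--Galois object satisfies the following conditions,
and until the last step we use nothing else:
\begin{equation}\label{eq:standing}
\text{both actions are free},\qquad \dim B_1,\ \dim B_2<\infty,\qquad B_1'\cap B_2=\C1.
\end{equation}

Consider the left $\CC_2$-module categories $\MM_1=\DD$ and $\MM_2=\CC_2$. Let
$\EE_{st}$ be the category of unitary module functors $\MM_s\to\MM_t$, that is,
$*$-preserving linear functors $F$ with coherent natural unitaries
$VF(Y)\cong F(VY)$. The morphisms are the natural transformations $\theta$ such
that $\theta_{VY}=\iota_V\otimes\theta_Y$ modulo these unitaries. For $s=1$, every
component $\theta_Y$ is a direct summand of some $\iota_V\otimes\theta_A$, by
Lemma~\ref{lem:free} and naturality. Hence $\|\theta_Y\|\le\|\theta_A\|$, and
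\begin{equation}\label{eq:component}
\theta\text{ is determined by }\theta_A,\text{ and is invertible if }\theta_A\text{ is.}
\end{equation}
The same is true for $s=2$, with $\un$ in place of $A$. So $\EE=(\EE_{st})_{s,t}$ is
a strict C$^*$-$2$-category, with the supremum norm, with adjoints, direct sums and
subobjects taken pointwise, and with the product
$$
EF=F\circ E.
$$

For $W\in\CC_2$, $Y\in\DD$ and $U\in\CC_1$, multiplication on the right defines
module functors
$$
r_W\in\EE_{22},\quad V\mapsto VW;\qquad
r_Y\in\EE_{21},\quad V\mapsto VY;\qquad
r_U\in\EE_{11},\quad Z\mapsto ZU.
$$
The associativity isomorphisms of $\CC_2$ and $\DD$ make $r\colon\CC_i\to\EE_{ii}$
unitary tensor functors and $r\colon\DD\to\EE_{21}$ a unitary bimodule functor. The
functors $\CC_2\to\EE_{22}$ and $\DD\to\EE_{21}$ are equivalences, with
quasi-inverses $F\mapsto F(\un)$. It therefore remains to prove that $\EE$ is rigid
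and that $r\colon\CC_1\to\EE_{11}$ is an equivalence.

\begin{lemma}\label{lem:full}
Under the assumptions \eqref{eq:standing}, the functor $r\colon\CC_1\to\EE_{11}$ is
fully faithful.
\end{lemma}

\begin{proof}
Faithfulness is clear. Let $\theta\colon r_U\to r_{U'}$ be a morphism. The
$A$-linear map $\theta_A\colon H_U\otimes A\to H_{U'}\otimes A$ is left
multiplication by a matrix $t$ over $A$. By $G_2$-equivariance its entries lie in
$A^{G_2}=B_2$. Choose $P\in\CC_2$ with underlying comodule $B_1$. The multiplication
map $m\colon PA\to A$ is a morphism in $\DD$, so
$$
\theta_A(m\otimes\iota_U)=(m\otimes\iota_{U'})\theta_{PA}
=(m\otimes\iota_{U'})(\iota_P\otimes\theta_A).
$$
This says that $t(1\otimes b)=(1\otimes b)t$ for all $b\in B_1$. The entries of $t$
thus lie in $B_1'\cap B_2=\C1$, so $t=f\otimes1$ for a linear map
$f\colon H_U\to H_{U'}$. Restricting $\theta_A$ to $H_U\otimes1$ we see that $f$ is
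$G_1$-equivariant, and then $\theta=r(f)$ by~\eqref{eq:component}.
\end{proof}

Put $L=r_A\in\EE_{21}$. To construct its conjugate, fix any faithful
$G_2$-invariant state $\varphi$ on $B_1$, for instance $(\psi\otimes h)\alpha_2$ for
a faithful state $\psi$. For $Y\in\DD$, the $\C[G_2]$-comodule $Y^{G_1}$ is finite
dimensional, since it embeds into some $(VA)^{G_1}=H_V\otimes B_1$. It is unitary
for the scalar product $\varphi(\langle\cdot,\cdot\rangle_A)$, by invariance of
$\varphi$. Restriction of morphisms to invariant vectors respects adjoints, and
$(VY)^{G_1}=H_V\otimes Y^{G_1}$ as unitary comodules. We thus get an object
$$
K\in\EE_{12},\qquad K(Y)=Y^{G_1}.
$$

\begin{lemma}\label{lem:rigid}
Under the assumptions \eqref{eq:standing}, $K$ is conjugate to $L$, we have
$\un\prec KL$, and $\EE$ is rigid.
\end{lemma}

\begin{proof}
Define morphisms $\eta\colon\un\to LK$ in $\EE_{22}$ and $\eps\colon KL\to\un$ in
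$\EE_{11}$ by
$$
\eta_V\colon H_V\to H_V\otimes B_1,\quad\xi\mapsto\xi\otimes1,\qquad\quad
\eps_Y\colon Y^{G_1}\otimes A\to Y,\quad y\otimes a\mapsto ya.
$$
The compositions $(\iota_L\otimes\eps)(\eta\otimes\iota_L)$ and
$(\eps\otimes\iota_K)(\iota_K\otimes\eta)$ act by
$$
\xi\otimes a\mapsto(\xi\otimes1)\otimes a\mapsto\xi\otimes a
\qquad\text{and}\qquad y\mapsto y\otimes1\mapsto y.
$$
Hence $R=\eps^*$ and $\bar R=\eta$ solve~\eqref{eq:conj}. The unit of $\EE_{11}$ is
simple by Lemma~\ref{lem:full}, so $\eps\eps^*$ is a nonzero scalar and
$\un\prec KL$. Consequently, an object $F$ of $\EE_{21}$, $\EE_{12}$ or $\EE_{11}$
is a subobject of
$$
(FK)L,\qquad K(LF)\qquad\text{or}\qquad K(LFK)L,
$$
respectively. The factors in parentheses belong to the rigid category
$\EE_{22}\simeq\CC_2$, so $F$ has a conjugate.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $A$ be a Morita--Galois object. We only have to show that
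$r\colon\CC_1\to\EE_{11}$ is essentially surjective. Choose $Q\in\CC_1$ with
underlying comodule $B_2$. The invariant vector
$T(1\otimes1)=\sum_kz^k\otimes z_k$ defines a morphism $z\colon A\to AQ$,
$a\mapsto\sum_kz^k\otimes z_ka$. The morphisms
$$
\tau_Y=(\eps_Y\otimes\iota_Q)(\iota_{K(Y)}\otimes z)\colon K(Y)A\to YQ,\qquad
y\otimes a\mapsto\sum_kz^k\otimes yz_ka,
$$
are natural in $Y\in\DD$ and satisfy $\tau_{VY}=\iota_V\otimes\tau_Y$, so they form a
morphism $\tau\colon KL\to r_Q$. By continuity, the formulas~\eqref{eq:T} define
mutually inverse maps between $B_1\otimes A$ and $B_2\otimes A$, and the first of
them is $\tau_A$. Therefore $KL\cong r_Q$ by~\eqref{eq:component}.

Now take $F\in\EE_{11}$. As the action of $G_2$ is free, Lemma~\ref{lem:free} gives
$U\in\CC_1$ with $F(A)\prec AU$. Then $LF\cong r_{F(A)}\prec r_{AU}\cong Lr_U$, whence
$$
F\prec KLF\prec KLr_U\cong r_{QU}.
$$
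By Lemma~\ref{lem:full}, the projection defining this subobject comes from a
projection in $\CC_1(QU,QU)$. So $F\cong r_{U'}$ for a subrepresentation $U'$ of
$QU$.
\end{proof}

\section{Relative commutants}\label{sec:comm}

The isomorphism $T$ entered the construction of $\EE$ only through
Lemma~\ref{lem:T}. We finish by showing that, for free actions, this lemma has a
converse. For fusion categories the corresponding statement follows by comparing
Frobenius--Perron dimensions, cf.~\cite{ENO05} and the invertibility criterion of
Bridgeman, Lootens and Verstraete~\cite{BLV}. The argument below needs no finiteness
of the categories.

\begin{theorem}
The algebra $A$ is a $G_1$-$G_2$-Morita--Galois object if and only if both actions
are free, both fixed point algebras are finite dimensional, and
$$
(A^{G_1})'\cap A^{G_2}=(A^{G_2})'\cap A^{G_1}=\C1.
$$
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:T}. If they hold, then so
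does~\eqref{eq:standing}. By Lemmas~\ref{lem:full} and~\ref{lem:rigid}, $\EE$ is
rigid and we may view $\CC_1$ as a full tensor subcategory of $\EE_{11}$. By
Theorem~\ref{thm:main} it is enough to prove that, up to isomorphism, it contains all
objects.

Being rigid with simple unit, $\EE_{11}$ is semisimple~\cite[Section~2.2]{NT}. For
$F\in\EE_{11}$, let $e_F$ be the projection onto the sum of those isotypic
components of $F$ that belong to $\CC_1$. These projections are natural in $F$. If
$e_F=0$, then $\Mor(U',FU)\cong\Mor(U'\bar U,F)=0$ for all $U,U'\in\CC_1$. It follows
that $e_{FU}=e_F\otimes\iota_U$ for arbitrary $F$. Hence the morphisms
$$
\theta_M=(\eta^*\otimes\iota_M)(\iota_L\otimes e_{KM})\colon(LK)M\to M
\qquad(M\in\EE_{21})
$$
are natural in $M$ and satisfy $\theta_{MU}=\theta_M\otimes\iota_U$. Under the
equivalences $\EE_{21}\simeq\DD$ and $\EE_{22}\simeq\CC_2$, they form a morphism of
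right $\CC_1$-module functors between left multiplications by two objects of
$\CC_2$. As $B_2'\cap B_1=\C1$, the symmetric version of Lemma~\ref{lem:full} gives
$s\colon LK\to\un$ such that $\theta_M=s\otimes\iota_M$ for all $M$. By the conjugate
equations,
$$
e_{KM}=(\iota_K\otimes\theta_M)(\eps^*\otimes\iota_{KM})=q\otimes\iota_M,
\qquad\text{where}\quad q=(\iota_K\otimes s)(\eps^*\otimes\iota_K).
$$
For $M=L$ we get $\eps(q\otimes\iota_L)=\eps e_{KL}=e_\un\eps=\eps$, so $q=\iota_K$
by Frobenius reciprocity. Thus $KM$ belongs to $\CC_1$ for every $M\in\EE_{21}$.
Since any $F\in\EE_{11}$ is a subobject of $K(LF)$, this completes the proof.
\end{proof}

\begin{thebibliography}{BDRV06}

\bibitem[BDRV06]{BDRV}
J.~Bichon, A.~De Rijdt, and S.~Vaes,
\emph{Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups},
Comm. Math. Phys. \textbf{262} (2006), 703--728.

\bibitem[BLV23]{BLV}
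J.~C. Bridgeman, L.~Lootens, and F.~Verstraete,
\emph{Invertible bimodule categories and generalized Schur orthogonality},
Comm. Math. Phys. \textbf{402} (2023), arXiv:2211.01947.

\bibitem[DC17]{DC}
K.~De Commer, \emph{Actions of compact quantum groups},
Topological quantum groups, Banach Center Publ., vol.~111, 2017, arXiv:1604.00159.

\bibitem[DCY13]{DCY}
K.~De Commer and M.~Yamashita,
\emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces. I. General theory},
Theory Appl. Categ. \textbf{28} (2013), 1099--1138.

\bibitem[Ell00]{Ell}
D.~A. Ellwood, \emph{A new characterisation of principal actions},
J. Funct. Anal. \textbf{173} (2000), 49--60.

\bibitem[ENO05]{ENO05}
P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{On fusion categories},
Ann. of Math. (2) \textbf{162} (2005), 581--642.

\bibitem[ENO10]{ENO10}
P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{Fusion categories and homotopy theory},
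Quantum Topol. \textbf{1} (2010), 209--273.

\bibitem[LR97]{LR}
R.~Longo and J.~E. Roberts, \emph{A theory of dimension},
$K$-Theory \textbf{11} (1997), 103--159.

\bibitem[M\"ug03]{Mug}
M.~M\"uger,
\emph{From subfactors to categories and topology. I. Frobenius algebras in and Morita equivalence of tensor categories},
J. Pure Appl. Algebra \textbf{180} (2003), 81--157.

\bibitem[NT13]{NT}
S.~Neshveyev and L.~Tuset,
\emph{Compact quantum groups and their representation categories},
Cours Sp\'ecialis\'es, vol.~20, Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem[NY18]{NY}
S.~Neshveyev and M.~Yamashita,
\emph{Categorically Morita equivalent compact quantum groups},
Doc. Math. \textbf{23} (2018), 2165--2216, arXiv:1704.04729.

\bibitem[Ost03]{Ost}
V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants},
Transform. Groups \textbf{8} (2003), 177--206.

\bibitem[Scha96]{Schau}
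P.~Schauenburg, \emph{Hopf bi-Galois extensions},
Comm. Algebra \textbf{24} (1996), 3797--3825.

\bibitem[Schn90]{Schn}
H.-J. Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras},
Israel J. Math. \textbf{72} (1990), 167--195.

\bibitem[Ver22]{Ver}
D.~Verdon, \emph{A covariant Stinespring theorem},
J. Math. Phys. \textbf{63} (2022), arXiv:2108.09872.

\end{thebibliography}

\end{document}
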